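\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\bfz{{\mathbf z}}
\def\calS{{\mathcal S}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[A short proof of paucity]{A short proof of paucity for some relatives of
Vinogradov's mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le d<k$ and $1\le r\le k$. We give a short proof, using nothing deeper than the
divisor bound, that the system
\[
x_1^j+\ldots +x_k^j=y_1^j+\ldots +y_k^j\quad (1\le j\le k,\, j\ne k-d)
\]
has $O(X^{d+r+(k-d)/r+\eps})$ non-diagonal solutions in positive integers not exceeding
$X$. This contains a theorem of Wooley. A small refinement establishes paucity whenever
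$1\le d\le k-3$.
\end{abstract}
\maketitle

\section{Introduction} The main conjecture in Vinogradov's mean value theorem, now a
theorem \cite{BDG2016, Woo2016, Woo2019}, determines up to a factor $X^\eps$ the number
of solutions of the system
\begin{equation}\label{1.1}
x_1^j+\ldots +x_s^j=y_1^j+\ldots +y_s^j\quad (1\le j\le k)
\end{equation}
in integers with $1\le x_i,y_i\le X$. The associated paucity problem asks for more. Call
a solution {\it diagonal} when $\bfx$ is a permutation of $\bfy$, and write
$T_s(X)=s!X^s+O(X^{s-1})$ for the number of such solutions. One would like to show that
when $s$ is small enough, almost all solutions are diagonal. Vaughan and Wooley
\cite{VW1997} showed that when $s=k+1$, only $O(X^{\sqrt{4k+5}+\eps})$ solutions of
(\ref{1.1}) are not, and Wooley \cite{Woo2023} extended their method to systems from
which one equation of large degree has been deleted. The aim of this paper is to give a
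much simpler proof of the latter result.\par

For $k\ge 2$ and $0\le d<k$, let $I_{k,d}(X)$ count the integral solutions of
\begin{equation}\label{1.2}
x_1^j+\ldots +x_k^j=y_1^j+\ldots +y_k^j\quad (1\le j\le k,\, j\ne k-d)
\end{equation}
with $1\le x_i,y_i\le X$. Wooley's theorem \cite[Theorem 1.1]{Woo2023} states that when
$k\ge 3$ and $0\le d<k/2$, one has $I_{k,d}(X)-T_k(X)\ll X^{\gamma_{k,d}+\eps}$, where
\begin{equation}\label{1.3}
\gamma_{k,d}=\min_{2\le r\le k}\biggl( r+\frac{k}{r}+\sum_{l=1}^r\max\{d-l+1,0\}\biggr).
\end{equation}
We prove the following estimate.

\begin{theorem}\label{theorem1.1}
Let $k$, $d$ and $r$ be integers with $k\ge 2$, $0\le d<k$ and $1\le r\le k$. Then, for
each $\eps>0$,
\[
I_{k,d}(X)-T_k(X)\ll X^{d+r+(k-d)/r+\eps}.
\]
\end{theorem}

The term $l=1$ of the sum in (\ref{1.3}) is already equal to $d$. Theorem
\ref{theorem1.1} therefore implies Wooley's theorem in full, with the same exponent when
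$d=0$ and a smaller one when $d\ge 1$. Optimising over $r$ gives an explicit bound.

\begin{corollary}\label{corollary1.2}
When $k\ge 2$ and $0\le d<k$, one has
\[
I_{k,d}(X)-T_k(X)\ll X^{d+\sqrt{4(k-d)+1}+\eps}.
\]
\end{corollary}

The exponent here is $(2+o(1))\sqrt{k}$ whenever $d=o(k^{1/2})$, as against
$d=o(k^{1/4})$ in \cite[Corollary 1.2]{Woo2023}. One further observation saves an extra
factor $X$ when $d\ge 1$, and has the following consequence.

\begin{corollary}\label{corollary1.3}
When $1\le d\le k-3$, one has
\[
I_{k,d}(X)=k!X^k+O(X^{k-1/2+\eps}).
\]
\end{corollary}

Paucity was obtained in \cite[Theorem 5.1]{Woo2023} for $1\le d\le (k-2)/4$. The cases
$d=0$ and $d=1$ go back to Hua \cite[Lemmata 5.2 and 5.4]{Hua1965}, and are the subject
of \cite{VW1997}. The arguments of \cite{VW1997} and \cite{Woo2023} equate $r$ products
and resolve their factors into $(k+1)^r$ recursively defined greatest common divisors.
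A parametrisation of the same kind drives the recent work \cite{Woo2026} on systems of
odd degree. The proof in \cite{Woo2023} also requires an inductive count of tuples of
polynomial values, a mean value estimate for solutions with repeated coordinates, and a
theorem of Steinig \cite{Ste1971}.\par

We retain the underlying plan of Vaughan and Wooley: fix $r$ of the variables, locate a
small factor by the pigeonhole principle, and then recover $x_1,\ldots ,x_k$ in turn
from the divisor bound. Our starting point is, moreover, a form of Wooley's identity
\cite[equation (2.7)]{Woo2023}. The simplification comes from keeping the auxiliary
integer $c$ that measures the failure of the missing equation, instead of eliminating
it. The sign of $c$ shows that no difference $x_i-y_j$ vanishes. A telescoping
factorisation, built from greatest common divisors with $c$, takes the place of the
parametrisation. Finally, only one cofactor of $c$ ever has to be counted. None of the
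four ingredients listed in the previous paragraph is then needed.\par

We derive the identity in \S2 and prove Theorem \ref{theorem1.1} in \S3. These two
sections contain the whole proof. The refinement and the corollaries are treated in
\S4.\par

Throughout, $X$ is large, statements involving $\eps$ are asserted for every $\eps>0$,
and implicit constants depend at most on $k$ and $\eps$. We write $(a,b)$ for the
positive greatest common divisor of $a$ and $b$, and empty products are $1$. The only
result that we quote is the divisor bound \cite[Theorem 315]{HW2008}, in the form that
a non-zero integer of size $X^{O(1)}$ has $O(X^\eps)$ integral divisors.

\section{Polynomial identities} Put $m=k-d$, and define the elementary symmetric
polynomials $\sigma_n(\bfz)$ by
\[
E_\bfz(t)=\prod_{i=1}^k(1+z_it)=\sum_{n=0}^k\sigma_n(\bfz)t^n.
\]
The coefficient of $t^n$ in the formal power series $\log E_\bfz(t)$ is
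$(-1)^{n-1}(z_1^n+\ldots +z_k^n)/n$. Thus, for any solution $\bfx,\bfy$ counted by
$I_{k,d}(X)$, the series $\log E_\bfx(t)$ and $\log E_\bfy(t)$ agree modulo $t^{k+1}$,
except perhaps in the coefficient of $t^m$. Hence there is a rational number $c$ with
\begin{equation}\label{2.1}
E_\bfx(t)\equiv \exp(ct^m)E_\bfy(t)\pmod{t^{k+1}}.
\end{equation}
The coefficients of $t^m$ show that $c=\sigma_m(\bfx)-\sigma_m(\bfy)$, so that $c$ is an
integer and $c\ll X^m$.\par

Since $E_\bfx$ and $E_\bfy$ have degree $k$, it follows from (\ref{2.1}) that $c$ and
either one of $\bfx$ and $\bfy$ determine the other up to order. In particular, the
diagonal solutions are those with $c=0$. Interchanging $\bfx$ and $\bfy$ changes the
sign of $c$. So if $\calS$ denotes the set of solutions with $c>0$, then
\begin{equation}\label{2.2}
I_{k,d}(X)-T_k(X)=2\,\mathrm{card}(\calS).
\end{equation}

\begin{lemma}\label{lemma2.1}
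For each solution in $\calS$, and for $1\le j\le k$, there is a positive integer
$w_j\ll X^d$ such that
\begin{equation}\label{2.3}
k!\prod_{i=1}^k(x_i-y_j)=cw_j.
\end{equation}
In particular, no difference $x_i-y_j$ is zero. Also, the integer $c$ divides
$k!\prod_{i=1}^k(y_i-x_j)$.
\end{lemma}

\begin{proof} Divide (\ref{2.1}) by $1+y_jt$ and compare coefficients of $t^k$. On the
left we obtain
\[
\sum_{n=0}^k\sigma_n(\bfx)(-y_j)^{k-n}=\prod_{i=1}^k(x_i-y_j).
\]
On the right we have $E_\bfy(t)/(1+y_jt)=b_0+b_1t+\ldots +b_{k-1}t^{k-1}$, where each
$b_n$ is a positive integer with $b_n\ll X^n$. Thus (\ref{2.3}) holds with
\[
w_j=\sum_{1\le n\le k/m}\frac{k!}{n!}\,c^{n-1}b_{k-nm}.
\]
This is a non-empty sum of positive integers, each of which is $O(X^{k-m})=O(X^d)$. The
last assertion follows from the same comparison of coefficients, with $\bfy,\bfx,-c$ in
place of $\bfx,\bfy,c$.
\end{proof}

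Just over half of the variables therefore almost determine a solution (compare the
argument of \cite[\S2]{Woo2022}).

\begin{lemma}\label{lemma2.2}
If one of the tuples $\bfx$ and $\bfy$ is prescribed, together with one coordinate of
the other, then there are $O(X^\eps)$ corresponding solutions in $\calS$.
\end{lemma}

\begin{proof} By Lemma \ref{lemma2.1}, the integer $c$ divides a prescribed non-zero
integer of size $O(X^k)$. There are thus $O(X^\eps)$ choices for $c$, and each
determines the remaining tuple up to order.
\end{proof}

\section{Extracting common divisors} We now show that, once a single integer of modest
size is known, each $x_i$ is constrained by a divisibility relation involving only
$y_1,\ldots ,y_r$ and $x_1,\ldots ,x_{i-1}$.

\begin{lemma}\label{lemma3.1}
For each solution in $\calS$, there are an index $j$ with $1\le j\le r$ and a positive
integer $B\ll X^{d+m/r}$ such that, for $1\le i\le k$,
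\begin{equation}\label{3.1}
x_i-y_j\quad \text{divides}\quad B\prod_{l=1}^{j-1}(y_j-y_l)
\prod_{a=1}^{i-1}\prod_{l=1}^r(x_a-y_l).
\end{equation}
\end{lemma}

\begin{proof} Read the $k\times r$ array of integers $u_{ij}=x_i-y_j$ row by row, and let
\[
U_{ij}=\prod_{l=1}^{j-1}(x_i-y_l)\prod_{a=1}^{i-1}\prod_{l=1}^r(x_a-y_l)
\]
be the product of the entries that precede $u_{ij}$. The quotients
\[
g_{ij}=\frac{(c,U_{ij}u_{ij})}{(c,U_{ij})}\quad (1\le i\le k,\, 1\le j\le r)
\]
are positive integers, and their product telescopes to a divisor of $c$. Some column $j$
therefore satisfies $g_{1j}\cdots g_{kj}\le c^{1/r}$. For this $j$, put
$B=w_jg_{1j}\cdots g_{kj}$, so that $B\ll X^{d+m/r}$.\par

By (\ref{2.3}), the entry $u_{ij}$ divides $w_jc$. It also divides $w_jU_{ij}u_{ij}$, and
hence it divides
\[
w_j(c,U_{ij}u_{ij})=w_jg_{ij}(c,U_{ij}),
\]
which in turn divides $BU_{ij}$. Since $x_i\equiv y_j\pmod{u_{ij}}$, we may replace $x_i$
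by $y_j$ in the first product defining $U_{ij}$, and this gives (\ref{3.1}).
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}] Consider first the solutions in
$\calS$ for which $y_1,\ldots ,y_k$ take fewer than $r$ distinct values. There are
$O(X^{r-1})$ choices for $\bfy$ and $O(X)$ for $x_1$, so by Lemma \ref{lemma2.2} these
solutions number $O(X^{r+\eps})$.\par

In counting the other solutions we may suppose, at the cost of a factor $k!$, that
$y_1,\ldots ,y_r$ are distinct. Fix these $r$ integers, together with the index $j$ and
the integer $B$ of Lemma \ref{lemma3.1}. This can be done in $O(X^{r+d+m/r})$ ways. Now
choose $x_1,\ldots ,x_k$ in succession. Once $x_1,\ldots ,x_{i-1}$ are known, so too is
the integer on the right of (\ref{3.1}). It has size $X^{O(1)}$, and it is non-zero,
because $y_1,\ldots ,y_r$ are distinct and $x_a\ne y_l$ by Lemma \ref{lemma2.1}. There
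are therefore $O(X^\eps)$ choices for $x_i$. When all of $\bfx$ has been chosen, Lemma
\ref{lemma2.2} leaves $O(X^\eps)$ choices for $\bfy$. On replacing $\eps$ by
$\eps/(k+1)$, we conclude that $\mathrm{card}(\calS)\ll X^{d+r+m/r+\eps}$, and the
theorem follows from (\ref{2.2}).
\end{proof}

\section{Corollaries and refinements} The first corollary needs only the choice of $r$
familiar from \cite{VW1997, Woo2023}.

\begin{proof}[The proof of Corollary \ref{corollary1.2}] Choose $r$ with $1\le r\le m$ and
$r(r-1)\le m\le r(r+1)$. Then $|r-m/r|\le 1$, and so
\[
(r+m/r)^2=4m+(r-m/r)^2\le 4m+1.
\]
Now apply Theorem \ref{theorem1.1}.
\end{proof}

The relation (\ref{3.1}) involves only differences of the variables. When $d\ge 1$ the
system (\ref{1.2}) is not translation invariant, and these differences essentially
determine the solution. This saves a factor $X$, as was achieved for $d=1$ in
\cite[Theorem 2]{VW1997}.

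\begin{theorem}\label{theorem4.1}
When $1\le d<k$ and $1\le r\le k$, one has
\[
I_{k,d}(X)-T_k(X)\ll X^{d+r-1+(k-d)/r+\eps}.
\]
\end{theorem}

\begin{proof} As in \S3, the solutions in $\calS$ with fewer than $r$ distinct values
amongst the $y_l$ number $O(X^{r+\eps})$, which is acceptable since $d\ge 1$. For the
rest, suppose again that $y_1,\ldots ,y_r$ are distinct, but fix only $j$, $B$ and the
differences $y_l-y_1$ $(2\le l\le r)$. There are $O(X^{d+r-1+m/r})$ choices. Put
$v_i=x_i-y_j$. Since $x_a-y_l=v_a+(y_j-y_l)$, successive applications of (\ref{3.1})
leave $O(X^\eps)$ choices for $v_1,\ldots ,v_k$, and then (\ref{2.3}) leaves $O(X^\eps)$
choices for $c$. These data and $y_j$ determine $\bfx$, and hence $\bfy$ up to order. It
thus suffices to show that there are $O(1)$ possibilities for $y_j$.\par

Define polynomials $e_n(z)$ by the expansion
\[
\frac{1}{1+zt}\prod_{i=1}^k\bigl( 1+(z+v_i)t\bigr) =\sum_{n=0}^\infty e_n(z)t^n.
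\]
Then $e_n$ is homogeneous of degree $n$ in $z,v_1,\ldots ,v_k$, and on setting every
$v_i$ to $0$ we see that its coefficient of $z^n$ is $\binom{k-1}{n}$. The first
calculation in the proof of Lemma \ref{lemma2.1} shows also that $e_k(z)=v_1\cdots v_k$.
Multiply (\ref{2.1}) by $\exp(-ct^m)/(1+y_jt)$. The right hand side becomes a polynomial
in $t$ of degree $k-1$, so the coefficients of $t^k$ yield
\[
v_1\cdots v_k+\sum_{1\le n\le k/m}\frac{(-c)^n}{n!}e_{k-nm}(y_j)=0.
\]
This is an equation in $y_j$ of degree $d\ge 1$, with non-zero leading coefficient
$-c\binom{k-1}{d}$. It has at most $d$ roots, and the theorem follows.
\end{proof}

\begin{proof}[The proof of Corollary \ref{corollary1.3}] Take $r=2$ in Theorem
\ref{theorem4.1}. When $m=k-d\ge 3$, the exponent satisfies
$d+1+m/2=k+1-m/2\le k-1/2$. It remains only to recall that
$T_k(X)=k!X^k+O(X^{k-1})$.
\end{proof}

We close by noting two limitations. First, a variant of (\ref{1.3}) is recorded in
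\cite[Theorem 5.1]{Woo2023}, with $k/r$ replaced by $k^{1-r}\sum_{i=1}^{k-1}i^{r-1}$.
This quantity is at least $k/r-1$, so Theorem \ref{theorem4.1} is stronger whenever
$d\ge 1$, but we do not recover that refinement when $d=0$. Second, when $d\ge 1$ and
the missing equation is linear or quadratic, Theorem \ref{theorem4.1} with $r=1$ gives
$I_{k,d}(X)\ll X^{k+\eps}$, which falls just short of paucity.

\end{document}
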